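\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}

\DeclareMathOperator{\fc}{fc}
\DeclareMathOperator{\rk}{rk_+}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Match}{\textnormal{\textsf{Matching}}(n)}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ev}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal linear programming relaxation schemes\\
for the matching problem have size $n^{(0.4400\ldots+o(1))/\eps}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

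\begin{document}
\maketitle

\begin{abstract}
\citet{BP} proved that the matching problem has no fully polynomial-size
linear programming relaxation scheme. \citet{Sinha} then showed that, for
fixed $\eps$, a $(1-\eps)$-approximating LP on $n$ vertices needs
$n^{\Omega(1/\eps)}$ inequalities, while the odd-set relaxation uses about
$n^{1/\eps}$. We determine the constant in the exponent, improving both
bounds. As $\eps\to0$ with $\eps=n^{-o(1)}$, the smallest such LP has size
$n^{(\gamma+o(1))/\eps}$, where $\gamma=0.4400\ldots$ is given by an explicit
equation. For fixed $\eps$ and large $n$ the exponent is
$\gamma/\eps+O(\log(1/\eps))$.

Both bounds reduce the nonnegative rank of the slack matrix to one problem
about matchings on $1/\eps$ points, with no loss in the leading constant. We
solve that problem by comparing two Newton expansions of a univariate
polynomial.
\end{abstract}

\section{Introduction}

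Dropping the odd-set inequalities on more than $1/\eps$ vertices from the
description of the matching polytope leaves a $(1-\eps)$-approximating linear
program of size $n^{1/\eps+O(1)}$. This is a polynomial-size relaxation scheme
whose degree depends on the accuracy. By \citet{BP}, some such dependence is
unavoidable. Two questions remain: what is the smallest possible degree, and
does the odd-set relaxation attain it?

Theorem~\ref{thm:main} answers both. The smallest degree is
$\gamma/\eps+O(\log(1/\eps))$ with $\gamma=0.4400\ldots$, so for small $\eps$
an optimal formulation is smaller than the square root of the size of the
odd-set relaxation. The leading term stays the same whenever
$\eps=n^{-o(1)}$.

\subsection{History of the problem}

\citet{Yan} ruled out small symmetric formulations of the matching polytope,
and \citet{Roth} proved the bound $2^{\Omega(n)}$ without symmetry. The main
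theorem of \citet{BP} extends it to the approximation factor $1-c/n$ for every
fixed $c<1$, which excludes fully polynomial-size schemes. Restricting to a
subgraph gives $2^{\Omega(1/\eps)}$ for the factor $1-\eps$ \citep{Roth}.
\citet{Sinha} improved this to $\binom{n}{\alpha/\eps}$, with a small
unspecified constant $\alpha>0$, down to $\eps$ of order $1/n$. Recently
\citet{OAI} extended the bound of Braun and Pokutta to semidefinite programs.
On the constructive side, \citet{FFGT} gave an exact formulation of the perfect
matching polytope of size $2^{n/2+o(n)}$. For fixed $\eps$ we know of no
earlier improvement on the leading term $1/\eps$ of the degree.

\subsection{Related work}

The closest work is \citet{Sinha}, who also considers small odd sets in a large
graph. Our method belongs instead to the lifting theorems of \citet{CLRS},
\citet{GLMWZ} and \citet{KMR}. From the last two we take the greedy
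decomposition of a rectangle into well-spread pieces. We replace the fixing of
coordinates by a codegree count in the style of hypergraph containers
\citep{BMS,ST}, and analyze the pieces by a moment bound of the type of
\citet{KV}. Our dual certificate is a perturbation of the knapsack
pseudo-expectation of \citet{Grig}; for such functionals in the context of
matching see \citet{MS} and \citet{OAI}. The upper bound views factorizations
as communication protocols \citep{FFGT} and reduces randomness as in
\citet{New}.

\subsection{Contribution}

\begin{enumerate}
\item \textbf{A smaller relaxation scheme:} We construct formulations of size
$n^{(\gamma+o(1))/\eps}$. They are valid for all nonnegative edge weights.
\item \textbf{A tight lower bound:} Every formulation has size at least
$n^{(\gamma-o(1))/\eps}$, already for unweighted graphs. This identifies the
best constant in Sinha's theorem in the range $\eps\to0$, $\eps=n^{-o(1)}$.
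\item \textbf{A local model with the correct cost:} Describing a vertex
completely reveals its partner in the matching. Describing half the digits of
each of two vertices essentially reveals whether they are partners. We show
that these two operations account for the leading term of the exponent.
\end{enumerate}
For polynomially small $\eps$ we do not improve the known bounds.

\subsection{Outline}

Section~\ref{sec:prelim} recalls LP formulations and introduces the local model
and the constant $\gamma$. Section~\ref{sec:main} states the main theorem,
reduces both bounds to the local model, and then solves that model.
Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and use $\log$ for the binary logarithm. Random
variables are bold. The set of pairs in $U$ is $E[U]$, the falling factorial is
$(x)_j$, and $\nabla$ is the forward difference. Let $\ell(x)=x\ln x$ and
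$\Ent(x)=-\ell(x)-\ell(1-x)$. All implied constants are absolute.

\subsection{Approximation by linear programs}

The problem $\Match$ has the matchings $M$ of $K_n$ as feasible solutions, and
an objective $f_G(M)=|M\cap E(G)|$ for every subgraph $G$ of $K_n$. An
\emph{LP formulation with factor $1-\eps$} consists of a polyhedron, a point
$x^M$ in it for every $M$, and an affine function for every $G$. This function
must equal $f_G(M)$ at $x^M$ and be at most $\max f_G/(1-\eps)$ on the
polyhedron. The least number of inequalities is $\fc(\Match,1-\eps)$.

\begin{theorem}[\citealp{BPZ}]\label{thm:fact}
Let $S(G,M)=\max f_G/(1-\eps)-f_G(M)$, and let $\rk$ denote nonnegative rank.
Then $\rk S-1\le\fc(\Match,1-\eps)\le\rk S$.
\end{theorem}

By \citet{Edm}, the matching polytope is described by nonnegativity, the degree
inequalities, and $x(E[U])\le(|U|-1)/2$ for odd sets $U$. For odd $k$ and an
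injective tuple $u\in[n]^k$ with set of entries $U$, put
\[
 S^{k,\rho}(u,M)=k-2|M\cap E[U]|-1+\rho .
\]
The row of $S$ belonging to the complete graph on $U$ is
$\frac12S^{k,\rho_k}(u,\cdot)$, where $\rho_k=(k-1)\eps/(1-\eps)$.

\subsection{Patterns and windows}

Let $k$ be odd. We call the elements of $[k]$ \emph{positions} and the
matchings on $[k]$ \emph{patterns}. A pattern $P$ covers the set $V(P)$ and
leaves $w=w(P)=k-2|P|$ positions uncovered. Thus $S^{k,\rho}(u,M)$ is the value
of $w-1+\rho$ at the pattern $\{ij:u_iu_j\in M\}$. The functions
$z_R(P)=1[R\subseteq P]$, indexed by patterns $R$, form a basis of the
functions on patterns.

\begin{definition}[Windows]
A \emph{window} is a pair $(A,B)$ of disjoint sets of positions. Its
\emph{cost} is $|A|+|B|/2$. It \emph{sees} the set $H$ of pairs that meet $A$
or lie in $B$. A function of $P$ is \emph{$D$-local} if it depends only on
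$P\cap H$ for some window of cost at most $D$. The cone generated by the
nonnegative $D$-local functions is $\cC_D$.
\end{definition}

The \emph{symmetrization} $\overline\Psi$ of a function $\Psi$ on patterns is
its average over all relabellings of the positions. It is a function of
$w\in\{1,3,\dots,k\}$, and we identify it with its interpolating polynomial of
degree at most $(k-1)/2$. Put
\[
 \mu(\Psi)=\overline\Psi(1)+\overline\Psi(3)+\dots+\overline\Psi(k).
\]

\subsection{The constant $\gamma$}\label{sec:gamma}

For $0.1198\le\sigma\le0.1199$ and $\sigma\le t\le1-\sigma$ define
\[
 \phi(\sigma,t)=(1-\sigma)\Ent\Bigl(\frac t{1-\sigma}\Bigr)
   -t\,\Ent\Bigl(\frac\sigma t\Bigr)-\Ent(\sigma),
 \qquad
 \tau=\tau(\sigma)=\frac{1+\sqrt{1-8\sigma(1-\sigma)}}4 .
\]
We have $\partial_t\phi=\ln\bigl((1-\sigma-t)(t-\sigma)/t^2\bigr)$, and $\tau$
is the larger solution of
\begin{equation}\label{eq:tau}
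 (1-\sigma-\tau)(\tau-\sigma)=\tau^2 .
\end{equation}
So $\phi(\sigma,\cdot)$ attains its maximum at $\sigma$ or at $\tau$. By strict
convexity of $\ell$, we have
$\phi(\sigma,\sigma)=2\ell(1-\sigma)-\ell(1-2\sigma)<0$. The other value is
\[
 \phi(\sigma):=\phi(\sigma,\tau)
 =(1-\sigma)\ln\frac{(1-\sigma)^2}{1-\sigma-\tau}
  +\sigma\ln\frac{\sigma^2}{\tau-\sigma}.
\]
It satisfies
$\phi'(\sigma)=2\ln\frac\sigma{1-\sigma}+\ln\frac{1-\sigma-\tau}{\tau-\sigma}<-3$,
with $\phi(0.1198)>10^{-4}$ and $\phi(0.1199)<-10^{-4}$. Let $\sigma^*$ be its
unique zero in this interval, and set
\[
 \gamma=\frac{1-\sigma^*}2=0.4400\ldots
\]

\section{Formulation complexity of approximate matching}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $n\ge4$ and $0<\eps\le1/2$, and put
$\eta=\bigl(\log(\eps^{-1}\log n)/\log n\bigr)^{1/3}$. Then
\[
 \log_n\fc(\Match,1-\eps)
 =\frac\gamma\eps+O\Bigl(\log\frac1\eps+\frac\eta\eps\Bigr).
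\]
In particular, the formulation complexity is
$n^{\gamma/\eps+O(\log(1/\eps))}$ for fixed $\eps$ and large $n$. It is
$n^{(\gamma+o(1))/\eps}$ whenever $\eps\to0$ and $\eps=n^{-o(1)}$.
\end{theorem}

\subsection{Preparation for the proof}

From now on $k$ is odd and larger than a suitable absolute constant. Whenever
$n$ occurs, $\eta>0$ is smaller than a suitable absolute constant and
\begin{equation}\label{eq:range}
 k\log n\le n^{\eta^3}.
\end{equation}
We put $d=\lceil\eta k\rceil$, and use \eqref{eq:range} freely to absorb
constants and powers of $k$.

\begin{proposition}\label{prop:global}
If $0\le\rho\le1-1/k$, then
$\rk S^{k,\rho}\ge n^{\gamma k-O(\log k+\eta k)}$. If $\rho\ge1/3$, then
$\rk S^{k,\rho}\le n^{\gamma k+O(\log k+\eta k)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eps$ or $\eta$ exceeds a small constant, the claim only says that the
exponent is $O(1/\eps)$, which the odd-set relaxation shows. Otherwise
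\eqref{eq:range} holds for all $k\le1/\eps$.

For the lower bound take the odd $k$ with $1/\eps-4<k\le1/\eps-2$. Then
$1-\rho_k\ge2\eps\ge1/k$, and Proposition~\ref{prop:global} and
Theorem~\ref{thm:fact} apply.

For the upper bound, Edmonds's theorem and LP duality express every row of $S$
as a nonnegative combination of the constant $1$, the nonnegativity and degree
slacks, and rows of the matrices $S^{k,\rho_k}$. The same holds for nonnegative
edge weights. If $k\ge1/\eps$, then $\rho_k\ge1$, and the rows of
$S^{k,\rho_k}$ are themselves nonnegative combinations of the first three
kinds. If $\rho_k<1/3$, the matrix has at most $n^{1/(3\eps)+1}$ rows.
Proposition~\ref{prop:global} covers the remaining $k$.
\end{proof}

We derive Proposition~\ref{prop:global} from the following local statement, in
which $n$ does not appear.

\begin{proposition}\label{prop:local}
There is a constant $C$ such that the following hold for large odd $k$.
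\begin{enumerate}
\item[(a)] Let $D_-=\lfloor\gamma k-C\log k\rfloor$. There is a linear
functional $\nu$ on functions of patterns with $1\le\nu(1)\le2$,
$\nu(w)\le k^{-2}$, and
\[
 |\nu(\Psi)|\le3^k\mu(\Psi)\quad(\Psi\ge0),\qquad
 \nu(\Psi)\ge k^{-4}\mu(\Psi)\quad(\Psi\in\cC_{D_-}).
\]
\item[(b)] Let $D_+=\lceil\gamma k+C\log k\rceil$. Then
$w-\frac34\in\cC_{D_+}$.
\end{enumerate}
\end{proposition}

\subsection{Reduction to the local case: the lower bound}

We split each row factor of a factorization into pieces on which $\nu$ is
nonnegative. For $f\colon[n]^k\to\mathbb R_+$, let $|f|=\sum_uf(u)$ be its
\emph{mass}. Let $f[u_T]$ be the mass of the tuples extending a partial
assignment $u_T$.

\begin{lemma}\label{lem:decomp}
Let $f\colon[n]^k\to[0,1]$ and $0\le D\le k$. There are finitely many
\emph{leaves} $\alpha$, each with a function $f_\alpha\ge0$, a set
$\cE_\alpha$ of patterns, and a pattern $Q_\alpha$ contained in all of them,
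such that:
\begin{enumerate}
\item[(i)] for every $P$, the function
$f-\sum_{\alpha:P\in\cE_\alpha}f_\alpha$ is nonnegative and has mass at most
$n^{k-D+O(\eta k)}$;
\item[(ii)] the indicator of $\cE_\alpha$ is $D$-local;
\item[(iii)] $u_{V(Q_\alpha)}$ is constant on the support of $f_\alpha$, and
$f_\alpha[u_{V(R)}]\le2n^{-(1+\eta)|R|}|f_\alpha|$ for all $P\in\cE_\alpha$,
all $R\subseteq P\setminus Q_\alpha$ and all $u_{V(R)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $P$. We run a recursive procedure, breaking ties by a rule independent of
$P$. A \emph{state} has a nonnegative function, again called $f$, and a pattern
$Q\subseteq P$. Some pairs of $Q$ are \emph{frozen}, and their entries are
constant on the support of $f$. The \emph{coordinates} of the state are the
positions outside $V(Q)$ and the unfrozen pairs of $Q$. Each coordinate $c$ has
a \emph{width} $x_c$, which lies in $(0,1]$ for a position and equals $1+3\eta$
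for a pair. Put $y_c=x_c-\eta$, and write $x(T),y(T)$ for sums over $T$. We
maintain
\begin{equation}\label{eq:inv}
 f[u_T]\le n^{x(\overline T)}
\end{equation}
for every set $T$ of coordinates, with complement $\overline T$, and every
$u_T$. Initially $Q=\emptyset$ and all widths are $1$. Each state is processed
in two steps.

\emph{Revealing.} Call a pair $ij$ outside $V(Q)$ \emph{visible} if
$x_i+x_j\le1+3\eta$. Add all visible pairs of $P$ to $Q$. This preserves
\eqref{eq:inv}.

\emph{Splitting.} Work in rounds, and let $m$ be the mass at the start of the
current round. To \emph{remove} $u_T$ means to set $f$ to zero on its
extensions. A round has two phases.

First, as long as some $u_T$, with $T$ consisting of pairs only, has
$f[u_T]>mn^{-x(T)}$, remove it. The removed part becomes a new state in which
$T$ is frozen, and it satisfies \eqref{eq:inv}. For each $T$, the round creates
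at most $n^{x(T)}$ such states.

Second, call $u_T$ \emph{heavy} if $f[u_T]>mn^{-y(T)}$. As long as there is a
heavy assignment, remove one that has no heavy proper restriction. Let $f^T$ be
the sum of the parts removed with domain $T$ in this phase. For $T'\subseteq T$,
at most $n^{y(T\setminus T')}$ of these assignments extend a given $u_{T'}$.
Indeed, if $T'\ne T$, then $u_{T'}$ has mass at most $mn^{-y(T')}$ when the
first of them is removed, and each removal takes more than $mn^{-y(T)}$ of it.
Hence, for every set $Z$ of coordinates,
\[
 f^T[u_Z]\le n^{y(T\setminus Z)}\,n^{x(\overline{T\cup Z})}.
\]
So each nonzero $f^T$ becomes a new state satisfying \eqref{eq:inv} after we
lower the width of every \emph{position} in $T$ by $\eta$. The widths stay
positive, since a coordinate with $y_c\le0$ could be dropped from a heavy
assignment. Let $T_1$ and $T_2$ be the positions and the pairs in $T$. As the
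first phase has ended, a heavy $u_T$ satisfies
$mn^{-y(T)}<f[u_{T_2}]\le mn^{-x(T_2)}$. This gives
\begin{equation}\label{eq:ratio}
 |T_1|\ge y(T_1)>\eta|T_2| .
\end{equation}

If the remainder after the round has mass at least $m/2$, declare it a leaf and
stop. Otherwise start another round. After $\lceil k\log n\rceil$ rounds without
a leaf, discard the remainder. It has at most $n^{-k}$ times the mass of the
state.

\emph{Counting.} The \emph{history} of a state records the round, the phase and
the set $T$ of each split leading to it. Each pair is frozen at most once and
each width is lowered at most $1/\eta$ times. By \eqref{eq:ratio}, the sets in a
history have total size $O(k/\eta^2)$. Thus the procedure terminates, and there
are $(k\log n)^{O(k/\eta^2)}=n^{O(\eta k)}$ histories. Define
\[
 \Delta=\sum_{i\notin V(Q)}(1-x_i)+(1-3\eta)|Q|\ge0,
\]
which is determined by the history and $P$. Each frozen pair multiplies the
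number of states with a given history by at most $n^{1+3\eta}$. By
\eqref{eq:inv} with $T=\emptyset$, these states have total mass at most
$n^{k-\Delta}$. We discard all leaves with $\Delta>(1-3\eta)D$. The total
discarded mass is then bounded as in (i).

\emph{The remaining leaves.} The procedure consults $P$ only when revealing,
and widths of positions never increase. So a leaf is reached by exactly those
$P\supseteq Q$ that contain no pair visible at the leaf. Let $\cE_\alpha$ be
this set, and $Q_\alpha$ the set of frozen pairs. The numbers
$(1-x_i)/(1-3\eta)$ form a fractional vertex cover of the visible pairs. There
is a minimum fractional vertex cover with values in $\{0,\frac12,1\}$
\citep{NT}. Let $A$ and $B$ be the positions where it equals $1$ and $\frac12$.
The window $(A,B\cup V(Q))$ determines membership in $\cE_\alpha$ and costs at
most $\Delta/(1-3\eta)\le D$. This proves (ii).

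For $P\in\cE_\alpha$, each pair $ij\in P\setminus Q_\alpha$ is either a
coordinate with $y_{ij}=1+2\eta$, or is not visible, so that
$y_i+y_j>1+\eta$. A leaf has no heavy assignment and has mass at least $m/2$.
This proves (iii).
\end{proof}

By deleting a vertex and doubling $\eta$, we may assume that $n$ is even. For
$0\le l\le k$ put
\[
 a_l(t)=\prod_{i=0}^{t-1}\frac n{n-2l-2i-1}.
\]
A uniform perfect matching through $l$ given edges contains $t$ further given
disjoint edges with probability $a_l(t)/n^t$. We have
$a_l(t)=(n/2)^t\,\Gamma(b-t)/\Gamma(b)$ with $b=(n-2l+1)/2$. For complex
$|t|\le\sqrt n$ this function has logarithmic derivative $O((|t|+k)/n)$, so it
is bounded. Cauchy's estimate gives
\begin{equation}\label{eq:diff}
 |\nabla^ra_l(t)|=O\bigl((2r/\sqrt n)^r\bigr)
 \qquad(t,r\ge0,\ t+r\le\sqrt n/2).
\end{equation}
For a pair $e=ij$ we write $u_e$ for the edge $u_iu_j$.

\begin{lemma}\label{lem:moment}
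Let $\bM$ be a uniform perfect matching through $l\le k$ given edges, and let
$R\ne\emptyset$ be a pattern. Let $\mathbf u$ be a random injective assignment
to $V(R)$, independent of $\bM$, that avoids the endpoints of the given edges.
Suppose each value of $\mathbf u_{V(R')}$ has probability at most
$2n^{-(1+\eta)|R'|}$, for all $R'\subseteq R$. Put
\[
 X(M)=\E_{\mathbf u}\prod_{e\in R}\bigl(n\,1[\mathbf u_e\in M]-1\bigr).
\]
Then $|\E g(\bM)X(\bM)|\le n^{-\eta|R|/4}\E g(\bM)$ for every $g$ with values
in $[n^{-k},2]$.
\end{lemma}

\begin{proof}
Let $q=2\lceil k\log n\rceil$ and $\theta=qkn^{-\eta}$. Expand $\E X^q$ using
$q$ independent copies of $\mathbf u$. They give a list of $N=q|R|$ edges,
ordered by copy, in which edges of the same copy are disjoint. Call an entry
\emph{repeated} if it equals an earlier one, \emph{touching} if it is not
repeated but meets an earlier one, and \emph{isolated} if it meets no other
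entry. Let their numbers be $N_1,N_2,N_3$. The entries meeting no earlier one
are disjoint, and any other entry meets at most two of them. Therefore
$N_3\ge N-3(N_1+N_2)$.

Expose the copies in order. The probability that $N_1$ specified entries are
repeated and $N_2$ specified entries are touching is at most
$(2\theta/n)^{N_1}(4\theta)^{N_2}$.

For a fixed list, multiply out the factors of the non-isolated entries. Each of
the at most $2^N$ terms vanishes unless its distinct edges form a matching, say
of size $t$. The expectation over $\bM$ of this term times the isolated factors
has absolute value at most
$n^{N_1}|\nabla^{N_3}a_l(t)|=O(n^{N_1}\theta^{N_3})$, by \eqref{eq:diff}.
Summing over the at most $3^N$ choices of repeated and touching entries gives
$\E X^q=O\bigl(6^N(4\theta)^{N/3}\bigr)$. Hence
$\|X\|_q\le\frac12n^{-\eta|R|/4}$. Finally, H\"older's inequality gives
$|\E gX|\le(2/\E g)^{1/q}\|X\|_q\E g\le2\|X\|_q\E g$.
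\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}: the lower bound]
Take $\nu$ from Proposition~\ref{prop:local}(a), and put $D=D_--d$. We first
show that for a $D$-local $\Psi\ge0$ and coefficients
$|c_R|\le n^{-\eta|R|/4}$,
\begin{equation}\label{eq:pert}
 \Bigl|\nu\Bigl(\Psi\sum_{R\ne\emptyset}c_Rz_R\Bigr)\Bigr|
 \le n^{-\eta/6}\nu(\Psi).
\end{equation}
If $|R|\le d$, both $\Psi z_R$ and $\Psi(1-z_R)$ lie in $\cC_{D_-}$, so
$0\le\nu(\Psi z_R)\le\nu(\Psi)$. If $|R|>d$, then
$|\nu(\Psi z_R)|\le3^kk^4\nu(\Psi)\le n^{\eta d/5}\nu(\Psi)$. Also
$\sum_{|R|=j}|c_R|\le k^{2j}n^{-\eta j/4}\le n^{-\eta j/5}$. Summing over $j$
proves \eqref{eq:pert}.

Write $S^{k,\rho}/k=\sum_{i=1}^rf_i(u)g_i(M)$ with $r=\rk S^{k,\rho}$ and
nonnegative factors. Scale so that $\max g_i=1$, whence $f_i\le1$. Extend $f_i$
by zero to non-injective tuples. For a uniform perfect matching $\bM$ define
\[
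 \Phi_{f,g}(P)=n^{-k}\sum_uf(u)
 \E\Bigl[g(\bM)\prod_{e\in P}n\,1[u_e\in\bM]\Bigr].
\]
Given that $u_e\in\bM$ for all $e\in P$, each of the $\binom w2$ pairs of
remaining entries is in $\bM$ with probability $1/(n-2|P|-1)$. Consequently
\[
 \sum_i\Phi_{f_i,g_i}(P)=\frac{(n)_k}{k\,n^k}
 \Bigl(a_0(|P|)(w-1+\rho)-a_0(|P|+1)\frac{w(w-1)}n\Bigr).
\]
Here $a_0(|P|+t)=\sum_R\nabla^{|R|}a_0(t)\,z_R(P)$. Both $w$ and $w(w-1)$ are
sums of at most $k^2$ indicators that are $2$-local, and on each of these
$0\le\nu\le2$. By \eqref{eq:diff} and \eqref{eq:pert}, the value of $\nu$ on
the large parenthesis is $\nu(w-1+\rho)+O(k^2n^{-\eta/6})\le-1/(4k)$. Thus
\begin{equation}\label{eq:neg}
 \sum_i\nu(\Phi_{f_i,g_i})\le-\frac1{8k^2}.
\end{equation}

Now fix $i$. Replacing $g_i$ by $g=g_i+n^{-k}$ changes $\Phi_{f_i,g_i}$ by
$O(n^{-k})$ pointwise. Apply Lemma~\ref{lem:decomp} to $f_i$. By (i),
\[
 \Bigl|\Phi_{f_i,g_i}-\sum_\alpha1_{\cE_\alpha}\Phi_{f_\alpha,g}\Bigr|
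 \le n^{-D+O(\eta k)}
\]
at every pattern. For a leaf with $f_\alpha\ne0$, condition $\bM$ on containing
the edges $u_e$, $e\in Q_\alpha$. Write each other factor of
$\Phi_{f_\alpha,g}$ as $1+(n\,1[u_e\in\bM]-1)$ and expand. By (iii) and
Lemma~\ref{lem:moment}, on $\cE_\alpha$ the function $\Phi_{f_\alpha,g}$ is a
nonnegative multiple of $1+\sum_{R\ne\emptyset}c_Rz_R$ with
$|c_R|\le n^{-\eta|R|/4}$. By (ii) and \eqref{eq:pert},
$\nu(1_{\cE_\alpha}\Phi_{f_\alpha,g})\ge0$. Hence
$\nu(\Phi_{f_i,g_i})\ge-k3^kn^{-D+O(\eta k)}$, and \eqref{eq:neg} yields
$r\ge n^{D-O(\eta k)}$.
\end{proof}

\subsection{Reduction to the local case: the upper bound}

We use hashing to read the pairs seen by a window. Hashing makes errors, while
a factorization has to be exact. We will absorb the errors into the constant
$\rho-\frac14$. Put $D=D_+$.

A \emph{seed} consists of maps
$h_i\colon[n]\to[\lceil n^{1/2+\eta}\rceil]$ and
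$h_i'\colon[n]\to[\lceil n^{2\eta}\rceil]$ for $i\in[k]$. The \emph{message}
of $u$ for the window $(A,B)$ is
\[
 (u_i)_{i\in A},\qquad(h_i(u_i))_{i\in B},\qquad(h_i'(u_i))_{i\in[k]}.
\]
For a window of cost $c$ it has at most $n^{c+O(\eta k)}$ values.

Fix a seed and a matching $M$, and consider functions of the injective tuple
$u$. Write $X\preceq_cY$ if $Y-X$ is a sum of nonnegative functions, each
determined by the message for a window of cost at most $c$. Such a relation may
be proved separately for each value of $u_T$ at an extra cost of $|T|$: multiply
by the indicator of that value and move $T$ into $A$.

There are three \emph{tests} for a pair $ij$. The symmetric test accepts if
some edge $ab\in M$ has $h_i(a)=h_i(u_i)$ and $h_j(b)=h_j(u_j)$. The test at
$i$ accepts if $u_i$ has a partner $b$ in $M$ with $h_j'(b)=h_j'(u_j)$, and the
test at $j$ is analogous. All three accept when $u_iu_j\in M$. Let
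$\delta_{ij}$ be the indicator that $u_iu_j\notin M$ but some test accepts. The
tests and $\delta_{ij}$ depend on $u$ only through $u_i,u_j$.

Choosing one test for every pair gives a \emph{test graph} $\xi$ of accepted
pairs, with indicators $\xi_e$. The \emph{native} test graph of a window uses
the test at the first endpoint in $A$ if there is one, and the symmetric test
otherwise. The message determines it on the pairs seen by the window. For a
function $F=\sum_Rc_Rz_R$ of patterns put
\[
 F\ev\xi=\sum_Rc_R\,\xi_R,\qquad\xi_R=\prod_{e\in R}\xi_e .
\]
If $F$ depends only on $P\cap H$, then $c_R=0$ unless $R\subseteq H$. If
moreover $\xi\cap H$ is a matching, then $F\ev\xi=F(\xi\cap H)$.

A \emph{family on $V\subseteq[k]$} consists of at most $2\cdot3^k$ functions
$F_\omega\ge0$ with sum $1$. Each has a window of cost at most $D$ and depends
only on $P\cap H_\omega$, where $H_\omega$ is the set of pairs in $V$ seen by
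that window. An \emph{evaluation on $V$} is a sum
\[
 \Xi=\sum_\omega\chi_\omega F_\omega\ev{\xi^\omega},\qquad|\chi_\omega|\le1,
\]
over such a family. For each $\omega$ we require either that $\chi_\omega$ is
constant, or that $\xi^\omega$ is native and $\chi_\omega$ is determined by the
message for the window of $\omega$. The \emph{rounding} of $\Xi$ is
$\widehat\Xi=\sum_\omega\chi_\omega\widehat F_\omega$. Here, with $\xi$ native,
$\widehat F_\omega$ equals $F_\omega(\xi\cap H_\omega)$ if $\xi\cap H_\omega$
is a matching, and $0$ otherwise. It is nonnegative and determined by the
message. Finally, define
\[
 \Lambda_0(V)=k^{2k},\qquad
 \Lambda_m(V)=1+k^4\sum_{e\in E[V]}\delta_e\,\Lambda_{m-1}(V\setminus e).
\]

\begin{lemma}\label{lem:absorb}
Every evaluation $\Xi$ on $V$ satisfies $\pm\Xi\preceq_{D+3m}\Lambda_m(V)$ for
$m\ge0$, and
\begin{equation}\label{eq:round}
 \pm(\Xi-\widehat\Xi)\preceq_{D+3m}\tfrac12(\Lambda_m(V)-1)
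 \qquad\text{for }m\ge1.
\end{equation}
\end{lemma}

\begin{proof}
For $m=0$, expand $\Xi$ into monomials. A pattern $R\subseteq H_\omega$ has at
most $D$ pairs, and its coefficient has absolute value at most $2^{|R|}$. For
any choice of tests, $\xi_R$ is determined by the message for a window of cost
$|R|$. In the native case, $\chi_\omega\xi_R$ is determined by the message for
the window of $\omega$. The coefficients have total absolute value at most
$k^{2k}$, which proves the claim.

For $m\ge1$ it suffices to prove \eqref{eq:round}. Indeed,
$\pm\widehat\Xi\preceq_D\sum_\omega\widehat F_\omega$, and this sum is the
rounding of the evaluation $\sum_\omega F_\omega\ev\xi=1$ with symmetric tests
throughout. Two applications of \eqref{eq:round} then bound $\pm\Xi$.

Let $e\in E[V]$. For patterns $R'\subseteq R\subseteq E[V]$ all of whose pairs
meet $e$, put
\[
 F^{R,R'}_\omega(P)
 =F_\omega\bigl(R'\cup(P\cap E[V\setminus(e\cup V(R))])\bigr).
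\]
For fixed $R,R'$ this is a family on $V\setminus e$ with the same windows.
Grouping monomials by their pairs that meet $e$ gives
\begin{equation}\label{eq:expand}
 F_\omega\ev\xi=\sum_{R\subseteq H_\omega}\xi_R
 \sum_{R'\subseteq R}(-1)^{|R\setminus R'|}F_\omega^{R,R'}\ev\xi .
\end{equation}
There are at most $4k^2$ choices of $(R,R')$.

We pass from $\Xi$ to $\widehat\Xi$ in two stages. First make all tests native,
one pair $e\in E[V]$ at a time, simultaneously for all $\omega$. This affects
only indices with constant $\chi_\omega$, and only the terms $R=\{e\}$ of
\eqref{eq:expand}. For a fixed value of the two entries on $e$, the change is
therefore $\delta_e$ times a sum of two evaluations on $V\setminus e$.

Once all tests are native, $F_\omega\ev{\xi^\omega}-\widehat F_\omega$ is the
sum, over paths $\pi$ of two pairs in $V$, of
\[
 1[\text{$\pi$ is the first such path in $\xi^\omega\cap H_\omega$}]\;
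 F_\omega\ev{\xi^\omega}.
\]
Fix $\pi$ and the three entries of $u$ on it. Since $M$ is a matching, these
terms vanish unless $\delta_e=1$ for one of the two pairs $e$ of $\pi$. Apply
\eqref{eq:expand} at this $e$, and absorb the indicator, the sign and $\xi_R$
into $\chi_\omega$. The contribution of $\pi$ becomes a sum of at most $4k^2$
evaluations on $V\setminus e$.

Each pair lies in at most $2k$ paths, and we have fixed at most three entries.
By induction, the total change and its negative are $\preceq_{D+3m}$
$(2+8k^3)\sum_e\delta_e\Lambda_{m-1}(V\setminus e)$. This implies
\eqref{eq:round}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}: the upper bound]
By Proposition~\ref{prop:local}(b), $w-\frac34\in\cC_D$. Also
$k-(w-\frac34)=\frac34+2\sum_ez_{\{e\}}\in\cC_D$. Divide both representations
by $k$, and within each collect the terms with the same window. Together they
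form a family on $[k]$. Evaluate it with symmetric tests, taking
$\chi_\omega=1$ for the first representation and $\chi_\omega=0$ for the
second. Then
\[
 k\Xi=k-\tfrac34-2\sum_e\xi_e\preceq_2S^{k,1/4}(\cdot,M),
 \qquad0\preceq_D\widehat\Xi .
\]
Lemma~\ref{lem:absorb} gives, for every seed and every $M$,
\begin{equation}\label{eq:seed}
 0\preceq_{D+3d}S^{k,1/4}(\cdot,M)+k(\Lambda_d([k])-1).
\end{equation}

For a uniformly random seed, the symmetric test accepts a non-edge with
probability at most $n^{-2\eta}+2n^{-1/2-\eta}$. Each other test does so with
probability at most $n^{-2\eta}$. Hence $\E\delta_e\le5n^{-2\eta}$, and the
$\delta_e$ of disjoint pairs are independent. By Hoeffding's inequality and a
union bound, there is a list of $n^{2d+2}$ seeds over which the average of
$\delta_{e_1}\cdots\delta_{e_m}$ is at most
$(5n^{-2\eta})^m+n^{-d}\le(6n^{-2\eta})^m$. This holds simultaneously for all
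$M$, all $u$, and all disjoint pairs $e_1,\dots,e_m$ with $1\le m\le d$.

Such an average depends on at most $2d$ entries of $u$, so the bound also holds
in the order $\preceq_{2d}$. In the same order, the average of
$\Lambda_d([k])-1$ is therefore at most
\[
 \sum_{m\ge1}(6k^6n^{-2\eta})^m+k^{2k}(6k^6n^{-2\eta})^d\le\frac1{12k}.
\]
Average \eqref{eq:seed} over the list. For $\rho\ge1/3$, every column of
$S^{k,\rho}$ is then a nonnegative combination of indicators of message values,
for listed seeds and windows of cost at most $D+3d$. These indicators do not
depend on $M$, and there are $n^{D+O(\eta k)}$ of them.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}: the local case}

Let $D$ be $D_-$ or $D_+$, and put
\[
 K=k/2,\qquad s=k-2D,\qquad\sigma=s/k .
\]
Thus $s$ is odd, $D=(1-\sigma)K$, and $\sigma\to\sigma^*$. The exponents in the
factors $k^{O(1)}$ below do not depend on $C$.

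Let $p(i,t,j)$ be the symmetrized indicator of the following event on disjoint
specified positions: $i$ given pairs belong to $P$, a given set of $t$
positions contains no pair of $P$, and $j$ given positions are uncovered. It
lies in $\cC_{i+t/2+j}$, and
\begin{equation}\label{eq:p}
 p(i,0,j)=\frac{2^i\,(|P|)_i\,(w)_j}{(k)_{2i+j}} .
\end{equation}
A further position is either matched into the $t$-set or not. If not, it is
uncovered or matched to an unspecified position. Hence
\begin{align}
 p(i,t,j)&=p(i,t+1,j)+t\,p(i+1,t-1,j),\label{eq:r1}\\
 p(i,t+1,j)&=p(i,t,j+1)+(k-2i-t-j-1)\,p(i+1,t,j).\label{eq:r2}
\end{align}
Let $p_0>0$ be the value of the polynomial $p(D,0,0)$ at $w=0$. Define a linear
map $\cL$ from polynomials in $x$ of degree at most $D$ to polynomials in $w$
by $\cL[(x)_j]=p(D-j,0,j)/p_0$. By \eqref{eq:p}, it preserves the value at
zero: $(\cL G)(0)=G(0)$.

\begin{lemma}\label{lem:newton}
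If $i+t+j=D$, then
$p(i,2t,j)=p_0\,\cL\bigl[(x)_j\prod_{l=0}^{t-1}(x+s-2l)\bigr]$.
\end{lemma}

\begin{proof}
For $t\ge1$, equations \eqref{eq:r1} and \eqref{eq:r2} combine to
\[
 p(i,2t,j)=p(i,2t-2,j+1)+(s+j-2t+2)\,p(i+1,2t-2,j).
\]
The polynomials in $x$ obey the same recurrence, because
$x+s-2t+2=(x-j)+(s+j-2t+2)$. Induct on $t$.
\end{proof}

For $0\le t\le D$, let $J_t\in\cC_D$ be the symmetrized indicator that $[2D]$
contains exactly $D-t$ pairs of $P$. Then $\sum_tJ_t=1$ and
$J_t=\frac{(2D)!}{2^{D-t}(D-t)!\,(2t)!}\,p(D-t,2t,0)$. Lemma~\ref{lem:newton}
and Stirling's formula give
\begin{equation}\label{eq:J}
 J_t=\kappa_t\,\cL\binom{(x+s)/2}t,\qquad
 \kappa_t=\frac{\binom KD}{\binom k{2D}}\binom Dt\frac{4^t}{\binom{2t}t}
 =k^{O(1)}\binom Dt\exp(-K\Ent(\sigma)).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:local}(a)]
Let $D=D_-$ and define
\[
 \nu(\Psi)=\overline\Psi(0)+2k^{-4}\mu(\Psi).
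\]
The bounds on $\nu(1)$ and $\nu(w)$ are immediate. The Lagrange coefficients
for extrapolation from $1,3,\dots,k$ to $0$ are $O(k2^{k/2})$, so
$|\nu(\Psi)|\le3^k\mu(\Psi)$ for $\Psi\ge0$. It remains to show that
$\overline\Psi(0)\ge-k^{-4}\mu(\Psi)$ on $\cC_D$.

The cone is generated by the indicators of the events $P\cap H=Q$, for windows
of cost at most $D$. Their symmetrizations have the form $p(i,t,j)$ with
$i+t/2+j\le D$. By \eqref{eq:r1} we may assume equality. For $j\ge1$ the value
at zero vanishes, by Lemma~\ref{lem:newton}. This leaves the $J_t$, for which
$J_t(0)=\kappa_t\binom{s/2}t$. This value can be negative only if $t>s/2$. In
that case $|\binom{s/2}t|=\Gamma(s/2+1)\Gamma(t-s/2)/(\pi\,t!)$. Since
$\sigma\ge\sigma^*+2C(\log k)/k$, Section~\ref{sec:gamma} yields
\[
 |J_t(0)|\le k^{O(1)}\exp(K\phi(\sigma,t/K))\le k^{O(1)-3C}.
\]

It now suffices to prove $\mu(J_t)\ge k^{-O(1)}$ for $t>s/2$. Put
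$i=D-t<(1-2\sigma)K$, and
\[
 i_1=\Bigl\lfloor\frac{2\sigma i}{1-\sigma}\Bigr\rfloor,\qquad
 i_2=\Bigl\lfloor\frac{\sigma^2i}{(1-\sigma)^2}\Bigr\rfloor .
\]
Take a pattern with $i+i_1+i_2\le i/(1-\sigma)^2$ pairs. It leaves $\Omega(k)$
positions uncovered. Delete every position independently with probability
$\sigma$. Consider the event that $i,i_1,i_2$ pairs lose $0,1,2$ positions
respectively, and that $s-i_1-2i_2$ uncovered positions are deleted. All these
counts are within $O(1)$ of their means, so the event has probability
$k^{-O(1)}$. On it, exactly $2D$ positions survive, and they contain exactly
$i$ pairs. Conditioning on $2D$ survivors shows that $J_t\ge k^{-O(1)}$ at this
pattern.
\end{proof}

For part (b) we need a second partition of unity. Give the positions
independent uniform labels in $[0,1]$. Order the pairs and the uncovered
positions of $P$ by decreasing largest label. Let $T_j$ be the probability that
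exactly $j$ of the first $D$ objects are uncovered positions. Integrating over
the largest label $q$ of the other $s+j$ positions gives
\[
 T_j=\beta_j\binom{|P|}{D-j}\binom wj,\qquad
 \beta_j=(s+j)\int_0^1q^{s+j-1}(1-q^2)^{D-j}(1-q)^j\,dq .
\]
Thus $T_j\in\cC_D$ and $\sum_jT_j=1$. In particular $T_0(0)=1$, and
\eqref{eq:p} shows that
\begin{equation}\label{eq:T}
 T_j=\Theta_j\,\cL\binom xj,\qquad
 \Theta_j=\frac{\beta_j}{\beta_0}\cdot\frac{2^j\,D!\,s!}{(D-j)!\,(s+j)!}.
\end{equation}
Repeat the construction after deleting one uncovered position, with $D-1$ in
place of $D$. It gives
$\sum_{j\ge1}\beta_j'\binom{|P|}{D-j}\binom{w-1}{j-1}=1$, where
$\beta'_j\ge\beta_j$ is the same integral with $(1-q)^{j-1}$ in place of
$(1-q)^j$. Multiplying by $w$, we obtain
\begin{equation}\label{eq:w}
 w=\sum_jw_jT_j\qquad\text{with }w_0=0\text{ and }w_j\ge j.
\end{equation}

The next lemma provides a polynomial that is small at all odd $w\le k$ but
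equals $1$ at zero.

\begin{lemma}\label{lem:coeff}
Let $D=D_+$ with $C$ large. There is a polynomial
$W=\sum_ta_tJ_t=\sum_jb_jT_j$ with
\[
 \max_t|a_t|=o(1),\qquad b_0=1,\qquad\max_j|b_j|\le1+o(1).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:local}(b)]
We have $w-1+W=\sum_jc_jT_j$ with $c_j=w_j-1+b_j$. By \eqref{eq:w}, $c_0=0$ and
$c_j\ge-o(1)$ for $j\ge2$. Evaluating at $w=1$ gives $c_1T_1(1)=W(1)$. Here
$T_1(1)\ge D/k$ and $|W(1)|\le\max_t|a_t|$, so $c_1=o(1)$. For large $k$, all
coefficients in
\[
 w-\tfrac34=\sum_j\bigl(c_j+\tfrac18\bigr)T_j
           +\sum_t\bigl(\tfrac18-a_t\bigr)J_t
\]
are therefore nonnegative.
\end{proof}

\subsection{Bounding the coefficients}

\begin{proof}[Proof of Lemma~\ref{lem:coeff}]
Let $\tau=\tau(\sigma)$, $\lambda=(1-\sigma+2\tau)/3$ and
$L=\lceil\lambda K\rceil$. For large $k$,
\[
 0.1198\le\sigma\le0.1199,\qquad0.5258\le\lambda\le L/K\le0.526 .
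\]
Each numerical inequality below follows by substituting these bounds into an
explicit formula. Define
\[
 G(x)=\sum_{t=0}^L\binom Lt(-3)^t\binom{(x+s)/2}t,\qquad W=\frac{\cL G}{G(0)} .
\]
We shall see that $G(0)\ne0$. By \eqref{eq:J} and \eqref{eq:T},
\[
 a_t=\frac{\binom Lt(-3)^t}{\kappa_t\,G(0)},\qquad
 b_j=\frac{\nabla^jG(0)}{\Theta_j\,G(0)} .
\]
In particular, $b_0=1$ and $b_j=0$ for $j>L$. The value $G(x)$ is the constant
term in $y$ of $(1+y)^{(x+s)/2}(1-3/y)^L$. Substituting $y=z^2-1$ gives
\begin{equation}\label{eq:contour}
 \nabla^jG(0)=\frac1{\pi\mathrm i}\oint(z-1)^j\,z^s
 \Bigl(\frac{z^2-4}{z^2-1}\Bigr)^L\frac{z\,dz}{z^2-1},
\end{equation}
along any contour that winds once around $1$ and not around $-1$.

\medskip\noindent\emph{The value $G(0)$.}
Use the boundary of the half-disc $|z|\le\sqrt2$, $\operatorname{Re}z\ge0$. Let
$I_j$ be the integral \eqref{eq:contour} on this contour with absolute values
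taken throughout. Put
\[
 h(v)=\sigma\ln v+\lambda\ln\frac{v+4}{v+1}.
\]
For $j=0$, the integrand at $z=\pm\mathrm i\sqrt v$ has modulus
$\Theta(\sqrt v\exp(Kh(v)))$. On the arc, $|z^2-4|=2|z^2-1|$, so the modulus is
$\Theta(\exp(Kh(2)))$. By \eqref{eq:tau}, the critical points of $h$ are
$v^*=\sigma/(\tau-\sigma)\approx0.52$ and $4/v^*>2$. Thus $h$ increases on
$(0,v^*]$ and decreases on $[v^*,2]$. Write $h^*=h(v^*)$, and note that
\[
 h^*\ge h(1/2)>0.494,\qquad h(1)<0.483 .
\]
Since $s$ is odd, the integrand for $j=0$ is real and of constant sign on the
diameter. The arc contributes exponentially less. Consequently
\begin{equation}\label{eq:G0}
 |G(0)|=(1+o(1))I_0=k^{O(1)}\exp(Kh^*).
\end{equation}

\medskip\noindent\emph{The coefficients $a_t$.}
The sequence $3^t\binom Lt/\binom Dt$ has the decreasing consecutive ratios
$3(L-t)/(D-t)$. Its maximum is therefore at $t=\tau K+O(1)$. From
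\eqref{eq:tau} we get $1+v^*=\tau/(\tau-\sigma)=3(\lambda-\tau)/\tau$, whence
\[
 h^*=\lambda\Ent(\tau/\lambda)+\tau\ln3-\tau\Ent(\sigma/\tau).
\]
With \eqref{eq:J}, \eqref{eq:G0} and $\sigma\le\sigma^*-2C(\log k)/k$, this
gives
\[
 \max_t|a_t|\le k^{O(1)}\exp(-K\phi(\sigma))\le k^{O(1)-3C}=o(1).
\]

\medskip\noindent\emph{A lower bound on $\Theta_j$.}
Let $\mathbf q\in[0,1]$ have density proportional to $q^{s-1}(1-q^2)^D$. It
converges in probability to $\sqrt{\sigma^*}$, and
$\beta_j/\beta_0\ge\E(\mathbf q/(1+\mathbf q))^j$. Restrict this expectation to
an interval of length $1/k$ around a fixed $q\in(0,1)$. Uniformly in $j\le L$,
Stirling's formula then gives $\Theta_j\ge\exp(K\vartheta_q(j/K)-o(K))$, where
\begin{multline*}
 \vartheta_q(\iota)=\iota\ln\frac{2q}{1+q}+\sigma\ln\frac{q^2}\sigma
 +(1-\sigma)\ln\frac{1-q^2}{1-\sigma}\\
 +\ell(1-\sigma)+\ell(2\sigma)-\ell(1-\sigma-\iota)-\ell(2\sigma+\iota).
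\end{multline*}
This function is concave in $\iota$. We need four of its values:
\begin{equation}\label{eq:values}
\begin{aligned}
 \vartheta_{\sqrt\sigma}(0.08)&>0.034,&\qquad\vartheta_{0.45}(0.08)&>0.025,\\
 \vartheta_{0.45}(0.3)&>0.026,&\vartheta_{0.45}(0.526)&>-0.159 .
\end{aligned}
\end{equation}

\medskip\noindent\emph{The coefficients $b_j$ for
$j\le j_1=\lfloor0.08K\rfloor$.}
By Jensen's inequality,
\[
 \Theta_j\ge\Theta'_j:=\Bigl(\E\frac{\mathbf q}{1+\mathbf q}\Bigr)^j
 \frac{2^j\,D!\,s!}{(D-j)!\,(s+j)!}.
\]
The sequence $\Theta'_j$ is log-concave and $\Theta'_0=1$. The first value in
\eqref{eq:values} gives $\Theta'_{j_1}\ge\exp(0.034K-o(K))$. On the part
$v\le1$ of the diameter, $|z-1|^2\le2$. On the rest of the contour,
$|z-1|^2\le3$ and $h\le h(1)$. Hence
\[
 I_{j_1}=O\bigl(\exp(K\max\{h^*+0.04\ln2,\ h(1)+0.04\ln3\})\bigr)
 =O\bigl(\exp(K(h^*+0.033))\bigr).
\]
So $I_{j_1}/\Theta'_{j_1}\le I_0$ for large $k$. By the Cauchy--Schwarz
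inequality $I_j$ is log-convex, and hence so is $I_j/\Theta'_j$. It follows
that $I_j/\Theta'_j\le I_0$ for all $j\le j_1$. Now \eqref{eq:G0} gives
$|b_j|\le1+o(1)$.

\medskip\noindent\emph{The coefficients $b_j$ for $j_1<j\le L$.}
Use the circle $|z-1|=r$ in \eqref{eq:contour}, with $r=1$ or $r=0.45$. In
terms of $v=|z|^2$, the integrand has modulus $O(r^j\exp(K\psi_r(v)))$, where
\[
 \psi_r(v)=\sigma\ln v+\frac\lambda2
 \ln\frac{(2+2r^2-v)(6-2r^2+3v)}{r^2\,(2-r^2+2v)} .
\]
This function is concave. To see this, put $a=1-r^2/2$ and $b=2-2r^2/3$, so
that $a\le b\le8a/3$. Then
\[
 \frac1{(v+a)^2}-\frac1{(v+b)^2}\le\frac{10a/3}{(v+a)^2(v+8a/3)}
 \le\frac{0.4}{v^2},
\]
and therefore $\psi_r''\le(0.2\lambda-\sigma)/v^2<0$. Substitution gives
\[
\begin{array}{lll}
 \psi_1(0.7)<0.5167,&0<\psi_1'(0.7)<0.002,&\psi_1'(0.75)<0,\\[2pt]
 \psi_{0.45}(0.55)<0.7521,\quad&0<\psi_{0.45}'(0.55)<0.004,\quad
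 &\psi_{0.45}'(0.6)<0 .
\end{array}
\]
By concavity, $\psi_1<0.517$ and $\psi_{0.45}<0.753$ throughout. Writing
$\iota=j/K$ and using $h^*>0.494$, we conclude that
\[
 \frac{\ln|b_j|}K\le\min\{0.023,\ 0.259+\iota\ln0.45\}
 -\vartheta_{0.45}(\iota)+o(1).
\]
Use the first entry of the minimum on $[0.08,0.3]$ and the second on
$[0.3,0.526]$. Either choice gives a convex function of $\iota$, which by
\eqref{eq:values} is below $-0.001$ at both ends of its interval. So these
$b_j$ tend to zero uniformly.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Both reductions lose powers of $k$ per position, and this is what confines the
sharp constant to $\eps=n^{-o(1)}$. It is natural to ask whether
$\fc(\Match,1-\eps)=(\eps n)^{(\gamma+o(1))/\eps}$ whenever $\eps\to0$ and
$\eps n\to\infty$. We have proved neither inequality in that generality, and
our argument does not determine the base of the exponential at the factor
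$1-c/n$. We also do not know whether semidefinite relaxation schemes can
achieve a constant smaller than $\gamma$.

\end{document}
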